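\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,dsfont,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption (A)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathds{P}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\title[Harmonic problems for CTRW limits]{Harmonic problems for continuous time random walk limits with an arbitrary subordinator clock}
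\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bio\v{c}i\'c and Toaldo proved pointwise well-posedness of the non-local harmonic problem governing a Feller process time-changed with the overshoot of a special subordinator with log-integrable potential density. We prove it for every strictly increasing subordinator. More generally, we prove it for overshooting continuous time random walk limits whose clock is a subordinator, with an arbitrary, position-dependent coupling between jumps and waiting times. For limits of walks with i.i.d.\ space-time steps we solve both the overshoot and the undershoot problem, with no condition on the joint L\'evy measure. In the original setting, every initial datum in $C_0(E)$ is admissible if the subordinator has no drift and a non-increasing L\'evy density. We show that this is false for general driftless subordinators.
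\end{abstract}

\maketitle

\section{Introduction}

A continuous time random walk (CTRW) alternates random waiting times with random jumps, and is a standard model of anomalous diffusion; see \cite{BTsurvey} for a recent survey. In the usual scaling regimes, the positions and the epochs of the jumps converge jointly to a Feller process $(A,\sigma)$ with strictly increasing second coordinate. Let $L$ be the inverse of $\sigma$. The walk then converges to the right-continuous version of $A_{L_t-}$. The overshooting walk (OCTRW), which jumps first and waits afterwards, converges to $A_{L_t}$ \cite{MS,SH}.

If $A$ and $\sigma$ are independent, the limits are governed by equations of time-fractional type, and these are available for general subordinators \cite{Chen}. If they are coupled, the governing operator is non-local in space and time jointly. For L\'evy processes $(A,\sigma)$, coupled equations were obtained by Fourier--Laplace and semigroup methods in \cite{BMM,BMS,JKMS}. Backward equations with a source term for more general limits are in \cite{BS}. Herman, Johnston and Toniazzi \cite{HJT} constructed generalized and weak solutions for a Feller process evaluated at the overshoot of a subordinator with a continuous L\'evy density.

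The closest works to ours are \cite{BT} and \cite{ASTT}. Bio\v{c}i\'c and Toaldo \cite{BT} identified operators $\fA^+$ and $\fA^-$ for which $\ex^xu(A_{L_t})$ and $\ex^xu(A_{L_t-})$ should solve
\begin{equation}\label{problem}
\begin{cases}
\fA^\pm q(x,t)=0, & (x,t)\in E\times(0,\infty),\\
q(x,0)=u(x), & x\in E.
\end{cases}
\end{equation}
They left well-posedness to be settled case by case. Their main result \cite[Theorem 4.3]{BT} settles it pointwise for $\fA^+$ and $A=M_\sigma$, where $M$ is a Feller process independent of the subordinator $\sigma$. It assumes that $u$ is in the domain of the generator of $M$, that the Laplace exponent of $\sigma$ is a special Bernstein function, and that its potential density $u^\phi$ satisfies $\int_0^1|\log t|u^\phi(t)\,dt<\infty$. Ascione, Scalas, Toaldo and Torricelli \cite{ASTT} treated $\fA^-$ under the same assumptions, without drift. These assumptions exclude even the gamma subordinator. For the coupling of Shlesinger, Klafter and Wong \cite{SKW}, well-posedness is stated as an open problem in \cite[Section 5.5]{BT}.

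Our aim is to solve \eqref{problem} pointwise with no assumption on the subordinator beyond strict monotonicity, and for general couplings. The setting is described in Section \ref{sec:setting}. In Section \ref{sec:over} we solve the problem for $\fA^+$ whenever $\sigma$ is a subordinator, for all $u$ in the domain of the generator of $A$ (Theorem \ref{thm:over}). As in \cite{ASTT,BT,HJT}, we start from Dynkin's formula, and as in \cite{ASTT,BT}, uniqueness comes from a maximum principle. The difference is that we do not need $q$ to be absolutely continuous in time. We bound its increments by those of the renewal function, and Kesten's theorem \cite{Kesten} then controls the non-local term at every time.

Section \ref{sec:under} deals with $\fA^-$ (Theorem \ref{thm:under}). It covers all L\'evy processes $(A,\sigma)$. When the coupled jumps need compensation, a cancellation has to be exploited, and we obtain it from Mecke's formula.

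In Section \ref{sec:sub} we return to $A=M_\sigma$. Corollary \ref{cor:sub} removes both conditions on the subordinator from the theorems of \cite{ASTT,BT}. Theorem \ref{thm:rough} shows that, for $\fA^+$, the condition on $u$ can also be removed for a large class of subordinators, but not for all. Section \ref{sec:ex} solves the open problem mentioned above. It also shows that the pointwise result can fail if the law of the clock depends on the position.

\section{CTRW limits and coupled non-local operators}\label{sec:setting}

\subsection{The limit processes}
Let $E$ be a locally compact separable metric space and $E_\dagger=E\cup\{\dagger\}$ its one-point compactification. Functions on $E$ are set to $0$ at $\dagger$, and $\|\cdot\|$ is the supremum norm. Under $\pr^x$, $x\in E_\dagger$, let $(A_r,\sigma_r)_{r\ge0}$ be a c\`adl\`ag process in $E_\dagger\times[0,\infty)$ started at $(x,0)$, with $\dagger$ absorbing for $A$. Let $(\mathcal F_r)$ be its augmented filtration. The following is assumed except in Subsection \ref{ss:counter}.

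\begin{assA}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Given $\mathcal F_r$, the process $(A_{r+s},\sigma_{r+s}-\sigma_r)_{s\ge0}$ has law $\pr^{A_r}$. For $f\in C_0(E)$ and $h\in C_b[0,\infty)$, the function $x\mapsto\ex^x[f(A_r)h(\sigma_r)]$ is in $C_0(E)$.
\item Under every $\pr^x$, $\sigma$ is a subordinator with the same Laplace exponent
\[
\phi(\lambda)=b\lambda+\int(1-e^{-\lambda w})\,\nu(dw),\qquad\text{where $b>0$ or $\nu(0,\infty)=\infty$}.
\]
\item There are Markov kernels $Q_w(x,dy)$ on $E_\dagger$, measurable in $(w,x)$, with $Q_w(\dagger,\cdot)=\delta_\dagger$, such that for Borel $\Phi\ge0$
\begin{multline}\label{comp}
\ex^x\sum_{r:\,\Delta\sigma_r>0}\Phi(r,A_{r-},\sigma_{r-},A_r,\Delta\sigma_r)\\
=\ex^x\int_0^\infty\!\!\iint\Phi(r,A_r,\sigma_r,y,w)\,Q_w(A_r,dy)\,\nu(dw)\,dr.
\end{multline}
Moreover, $\int h(w)Q_wf\,\nu(dw)\in C_0(E)$ for $f\in C_0(E)$ and $h\in C_c(0,\infty)$.
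\end{enumerate}
\end{assA}

Integrals against $\nu$ are over $(0,\infty)$ unless stated otherwise, and $\bar\nu(t)=\nu(t,\infty)$. Condition (A1) says that $(A,\sigma)$ is a Markov additive Feller process. Condition (A2) corresponds to i.i.d.\ waiting times. In (A3), $Q_w(x,\cdot)$ is the law of the position after a jump from $x$ that is coupled to a waiting time $w$. By density, $\int Q_wF(w)\,\nu(dw)\in C_0(E)$ for every $F$ in the Bochner space $L^1(\nu;C_0(E))$.

By (A1), $A$ is itself a Feller process. We denote its semigroup by $(T_r)$ and its generator by $(H,\DD(H))$.

\begin{example}\label{ex:levy}
Let $E=\R^d$, and let $(A-A_0,\sigma)$ be a L\'evy process with strictly increasing second coordinate. These are the limits of walks with i.i.d.\ space-time steps. Disintegrate the L\'evy measure on $\{w>0\}$ as $K(dz,dw)=\kappa_w(dz)\nu(dw)$. Then (A) holds with $Q_wf=\int f(\cdot+z)\,\kappa_w(dz)$. The space $C_0^2(\R^d)$ of functions whose derivatives of order at most two are in $C_0(\R^d)$ is contained in $\DD(H)$ \cite[Theorem 31.5]{Sato}.
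\end{example}

\begin{example}\label{ex:sub}
Let $M$ be a Feller process on $E$, possibly killed, with semigroup $(P_w)$ and generator $G$. Let $\sigma$ be an independent subordinator as in (A2), and put $A=M_\sigma$. Then (A) holds with $Q_w=P_w$. To see \eqref{comp}, condition on $\sigma$, use that $M$ is a.s.\ continuous at each fixed time, and apply the compensation formula for $\sigma$. By Phillips' theorem \cite[Theorem 32.1]{Sato}, $\DD(G)\subset\DD(H)$ and $Hf=bGf+\int(P_wf-f)\,\nu(dw)$ for $f\in\DD(G)$.
\end{example}

\subsection{The harmonic problems}
We write $q(t)=q(\cdot,t)$, and $\partial_t$ is the left derivative. The operators of \cite[Section 2.3]{BT} take the form
\begin{align}
\fA^+q(t)&=Hq(t)-b\,\partial_tq(t)-Jq(t),\qquad Jq(t)\coloneqq\int Q_w\big[q(t)-q((t-w)^+)\big]\,\nu(dw),\label{Aplus}\\
\fA^-q(t)&=\fA^+q(t)-\int_{[t,\infty)}\big(Q_wq(0)-q(0)\big)\,\nu(dw).\label{Aminus}
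\end{align}
We use the left derivative because the last term of \eqref{Aminus} is only left-continuous at the atoms of $\nu$.

Suppose that, on the functions $q(t)$, we have $H=H_0+\int(Q_w-I)\,\nu(dw)$, where $H_0$ is a Feller generator, possibly zero. Then the operators have the \emph{split form}
\begin{align}
\fA^+q(t)&=(H_0-b\,\partial_t)q(t)+\int\big(Q_wq((t-w)^+)-q(t)\big)\,\nu(dw),\label{splitplus}\\
\fA^-q(t)&=(H_0-b\,\partial_t)q(t)+\int\big(Q_wq(t-w)\1_{\{w<t\}}+q(0)\1_{\{w\ge t\}}-q(t)\big)\,\nu(dw).\label{splitminus}
\end{align}
In Example \ref{ex:sub}, with $H_0=bG$, these are the operators studied in \cite{BT} and \cite{ASTT}.

\begin{definition}\label{def}
A function $q\in C([0,\infty);C_0(E))$ is a pointwise solution of \eqref{problem} if $q(0)=u$ and, for every $x\in E$ and $t>0$:
\begin{itemize}
\item $q(t)\in\DD(H)$, or $q(t)\in\DD(H_0)$ when the split form is used;
\item $\partial_tq(x,t)$ exists if $b>0$, and the $\nu$-integrals converge absolutely;
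\item $\fA^\pm q(x,t)=0$.
\end{itemize}
\end{definition}

The space $C([0,\infty);C_0(E))$ is the uniqueness class of \cite[Theorem 4.3]{BT}. Our solutions will also have a finite seminorm
\[
[q]_t\coloneqq b\,\|\partial_tq(t)\|+\int\|q(t)-q((t-w)^+)\|\,\nu(dw).
\]
When $b>0$, the statement $[q]_t<\infty$ includes the existence of $\partial_tq(t)$ in norm.

\subsection{First passage of the subordinator}
For $t\ge0$ put
\[
L_t=\inf\{r:\sigma_r>t\},\qquad D_t=\sigma_{L_t},\qquad U(t)=\ex L_t,\qquad p(t)=\pr(D_t=t),
\]
and let $U(t)=0$ for $t<0$. We also write $U$ for the potential measure $dU$. Since $\sigma$ is strictly increasing, $L$ and $U$ are continuous. By \eqref{comp}, for fixed $t>0$, a.s.\ no jump of $\sigma$ starts or ends at $t$. The set $\{t:D_t=t\}$ is the range of $\sigma$, and its part in $[0,\sigma_r]$ has Lebesgue measure $br$. Hence, pathwise,
\begin{equation}\label{range}
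b\,dL_t=\1_{\{D_t=t\}}\,dt.
\end{equation}

We use the following results of Kesten and Neveu \cite[Chapter III, Theorems 4 and 5]{Bertoin}. \emph{If $b=0$, then $p(t)=0$ for every $t>0$. If $b>0$, then $U\in C^1(0,\infty)$ and $p=bU'$.} In both cases $p$ is continuous on $(0,\infty)$.

For bounded Borel $g$ and $t\in\R$ define
\[
V(t)g(x)=\ex^x\int_0^\infty g(A_r)\1_{\{\sigma_r\le t\}}\,dr.
\]
Then $V(t)=0$ for $t\le0$. By (A2),
\begin{equation}\label{Vinc}
\|V(t)g-V(s)g\|\le\|g\|\,(U(t)-U(s)),\qquad s\le t.
\end{equation}
The event $\{D_t>t\}$ occurs exactly when $\sigma_{r-}\le t<\sigma_r$ for some $r$, and then $r=L_t$. So \eqref{comp} gives, for $t>0$,
\begin{align}
\ex^x[g(A_{L_t});D_t>t]&=\int[V(t)-V(t-w)]Q_wg(x)\,\nu(dw),\label{cross1}\\
\ex^x[g(A_{L_t-});D_t>t]&=\int[V(t)-V(t-w)]g(x)\,\nu(dw),\label{cross2}\\
1-p(t)&=\int\big(U(t)-U(t-w)\big)\,\nu(dw).\label{kesten}
\end{align}

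\begin{lemma}\label{lem:dini}
As $\eps\downarrow0$, $\omega_\eps(t)\coloneqq\int_{(0,\eps]}(U(t)-U(t-w))\,\nu(dw)$ tends to $0$ locally uniformly in $t>0$. Consequently, for bounded Borel functions $g(x)$ and $g_w(x)$, the maps
\[
t\mapsto\int Q_w[V(t)-V(t-w)]g\,\nu(dw),\qquad t\mapsto\int[V(t)-V(t-w)]g_w\,\nu(dw)
\]
are norm-continuous on $(0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{kesten}, $\omega_\eps(t)=1-p(t)-\int_{(\eps,\infty)}(U(t)-U(t-w))\,\nu(dw)$, which is continuous in $t>0$. It decreases to $0$ as $\eps\downarrow0$, so Dini's theorem applies. In the two maps, by \eqref{Vinc}, the integral over $(\eps,\infty)$ is norm-continuous and the remainder is at most a constant times $\omega_\eps(t)$.
\end{proof}

\section{The governing equation of the OCTRW limit}\label{sec:over}

Our first main result is the following.

\begin{theorem}\label{thm:over}
Assume \textup{(A)} and let $u\in\DD(H)$. Then $q^+(x,t)=\ex^xu(A_{L_t})$ is the unique pointwise solution of \eqref{problem} for $\fA^+$. It satisfies $[q^+]_t\le\|Hu\|$ for all $t>0$. If $b>0$, then $q^+\in C^1((0,\infty);C_0(E))$.
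\end{theorem}

We need a small-time limit, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:small}
Let $F\in C^1([0,\infty);C_0(E))$, with $F$ and $F'$ bounded and $F(0)=0$. Then, uniformly in $x$,
\[
\lim_{r\downarrow0}\frac1r\,\ex^x\big[F(\sigma_r)(A_r)\big]=bF'(0)(x)+\int Q_wF(w)(x)\,\nu(dw).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:over}}
Fix $g\in C_0(E)$ and put $v(t)=V(t)g$. There are four steps.
\begin{enumerate}[label=(\roman*)]
\item We show that $v\in C(\R;C_0(E))$, and that $Jv$ and $bv'$ are continuous on $(0,\infty)$.
\item We show that
\begin{equation}\label{green}
v(t)\in\DD(H),\qquad[v]_t\le\|g\|,\qquad\fA^+v(t)=-g,\qquad t>0.
\end{equation}
\item We deduce existence.
\item We prove uniqueness.
\end{enumerate}
Throughout, we use Dynkin's formula at the integrable stopping time $L_t$:
\begin{equation}\label{dynkin}
\ex^xf(A_{L_t})=f(x)+V(t)Hf(x),\qquad f\in\DD(H).
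\end{equation}

\emph{Step (i).} Let $\eta_n$ be a smooth probability density supported in $[-1/n,1/n]$, with distribution function $\Theta_n$. Set
\[
v_n(x,t)=\int v(x,t-s)\eta_n(s)\,ds=\int_0^\infty\ex^x\big[g(A_r)\Theta_n(t-\sigma_r)\big]\,dr.
\]
By (A1) and dominated convergence, $v_n(t)\in C_0(E)$. By \eqref{Vinc}, $v$ is norm-continuous and $v_n(t)\to v(t)$. Hence $v\in C(\R;C_0(E))$, and $v_n$ is smooth in $t$. By \eqref{Vinc} and \eqref{kesten},
\begin{equation}\label{Jbound}
\int\|v(t)-v(t-w)\|\,\nu(dw)\le\|g\|\,(1-p(t)).
\end{equation}
Thus $Jv(t)\in C_0(E)$, and $Jv$ is continuous on $(0,\infty)$ by Lemma \ref{lem:dini}.

Now let $b>0$. The change of variables $r=L_s$ and \eqref{range} give
\[
b\,v(x,t)=\int_0^t\ex^x[g(A_{L_s});D_s=s]\,ds.
\]
The integrand is $\ex^xg(A_{L_s})$ minus the quantity \eqref{cross1} at time $s$. The first term is norm-continuous in $s$, by \eqref{dynkin} and the density of $\DD(H)$. The second is norm-continuous for $s>0$ by Lemma \ref{lem:dini}. So $v$ is $C^1$ on $(0,\infty)$, and $b\|v'(t)\|\le\|g\|p(t)$. Together with \eqref{Jbound}, this gives $[v]_t\le\|g\|$, also when $b=0$.

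\emph{Step (ii).} Fix $t>1/n$, so that $\Theta_n(t)=1$. By (A1),
\[
\ex^xv_n(A_r,t-\sigma_r)-v_n(x,t)=-\int_0^r\ex^x\big[g(A_s)\Theta_n(t-\sigma_s)\big]\,ds.
\]
After division by $r$, this tends to $-g(x)$ uniformly as $r\downarrow0$. The left side equals
\[
T_rv_n(t)(x)-v_n(x,t)+\ex^x[F(\sigma_r)(A_r)],\qquad F(w)=v_n(t-w)-v_n(t).
\]
Lemma \ref{lem:small} therefore shows that $v_n(t)\in\DD(H)$ and
\begin{align*}
Hv_n(t)&=-g+bv_n'(t)+\int Q_w[v_n(t)-v_n(t-w)]\,\nu(dw)\\
&=-g+\int(bv'+Jv)(t-s)\,\eta_n(s)\,ds.
\end{align*}
The use of Fubini's theorem is justified by \eqref{Jbound}. By Step (i), the right side converges to $-g+bv'(t)+Jv(t)$. Since $H$ is closed, \eqref{green} follows.

\emph{Step (iii).} By \eqref{dynkin}, $q^+(t)=u+V(t)Hu$. On the function constantly equal to $u$, the operator $\fA^+$ gives $Hu$. So \eqref{green} with $g=Hu$ yields $\fA^+q^+=0$ and the stated regularity.

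\emph{Step (iv).} Apply the next proposition to the difference of two solutions. \qed

\begin{proposition}[Maximum principle]\label{prop:max}
Every pointwise solution $q$ of \eqref{problem}, for any of the operators \eqref{Aplus}--\eqref{splitminus}, satisfies $\|q(t)\|\le\|u\|$ for all $t\ge0$.
\end{proposition}
\begin{proof}
Put $c=\|u\|$. It suffices to show that $q\le c$, since $-q$ solves the problem with datum $-u$. Suppose that $q>c$ somewhere in $E\times[0,T]$. Then $e^{-t}(q-c)$ attains a positive maximum over this set at some $(x_*,t_*)$ with $t_*>0$. With $\delta=q(x_*,t_*)-c>0$, we have
\begin{equation}\label{past}
q(y,(t_*-w)^+)\le c+\delta e^{-w},\qquad y\in E_\dagger,\ w\ge0.
\end{equation}
In particular, $f=q(t_*)$ attains its maximum $c+\delta$ at $x_*$, and $\partial_tq(x_*,t_*)\ge\delta$ if $b>0$.

Consider first the split forms. We have $H_0f(x_*)\le0$. By \eqref{past}, the integrands in \eqref{splitplus} and \eqref{splitminus} are at most $-\delta(1-e^{-w})$. Hence $\fA^\pm q(x_*,t_*)\le-\delta\phi(1)<0$, a contradiction.

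For \eqref{Aplus} and \eqref{Aminus}, take $h\in C_c^1(0,\infty)$ with $0\le h\le1$. Then
\[
f(x_*)-T_rf(x_*)\ge\ex^{x_*}\big[(f(x_*)-f(A_r))\,h(\sigma_r)\big].
\]
Divide by $r$ and let $r\downarrow0$, using Lemma \ref{lem:small} and $r^{-1}\ex h(\sigma_r)\to\int h\,d\nu$. Then let $h\uparrow1$. This gives $Hf(x_*)\le\int(Q_wf(x_*)-f(x_*))\,\nu(dw)$. So $\fA^\pm q(x_*,t_*)$ is at most the corresponding split expression with $H_0=0$, and we reach the same contradiction.
\end{proof}

\section{The governing equation of the CTRW limit}\label{sec:under}

We set $A_{0-}=A_0$. Since a.s.\ no jump of $\sigma$ ends at a given $t>0$, the CTRW limit at time $t$ is a.s.\ equal to $A_{L_t-}$; see \cite[Proposition 2.2]{BT}.

\begin{theorem}\label{thm:under}
Assume \textup{(A)} and one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\in\DD(H)$, and $w\mapsto Q_wu-u$ belongs to $L^1(\nu;C_0(E))$;
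\item $(A,\sigma)$ is any L\'evy process as in Example \ref{ex:levy}, and $u\in C_0^2(\R^d)$.
\end{enumerate}
Then $q^-(x,t)=\ex^xu(A_{L_t-})$ is the unique pointwise solution of \eqref{problem} for $\fA^-$, and $[q^-]_t<\infty$ for all $t>0$.
\end{theorem}

Case (b) rests on the next estimate, which is proved in Appendix \ref{app}. Write $\chi(z)=z\1_{\{|z|\le1\}}$. For $B=(\eps',\eps]$ with $0<\eps'<\eps$, let $K_B$ be the restriction of $K$ to $\R^d\times B$. It is a finite measure. Put
\[
\beta_B=\int(1\wedge|z|^2)\,dK_B,\qquad N_r=\sum_{s\le r}\chi(\Delta A_s)\1_B(\Delta\sigma_s)-r\int\chi(z)\,dK_B,\qquad N_r^*=\sup_{s\le r}|N_s|.
\]

\begin{lemma}\label{lem:moment}
For $0<t_0<t_1$ there is $C=C(\phi,t_0,t_1)$ such that $\ex[N^*_{L_t}/L_t]\le C\sqrt{\beta_B}$ whenever $t\in[t_0,t_1]$ and $\eps\le t_0/2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:under}}
Uniqueness follows from Proposition \ref{prop:max}. Put $k_w=Q_wu-u$ and, for an interval $B\subset(0,\infty)$,
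\[
R_B(t)=\int_B[V(t)-V(t-w)]k_w\,\nu(dw),\qquad R=R_{(0,\infty)}.
\]
The integral converges by \eqref{kesten}, because $\|k_w\|\le2\|u\|$. Existence is proved in four steps.
\begin{enumerate}[label=(\roman*)]
\item We show that $q^-=q^+-R$ and that $q^-\in C([0,\infty);C_0(E))$.
\item We compute $\fA^+R_B$ when $k$ is integrable on $B$. This settles case (a).
\item In case (b), we estimate the contribution of the small waiting times.
\item We pass to the limit.
\end{enumerate}

\emph{Step (i).} Fix $t>0$. On $\{D_t=t\}$ we have $\sigma_{L_t-}=t$ a.s., so the stopping times $L_{t-1/n}$ are smaller than $L_t$ and increase to it. By quasi-left-continuity, $A_{L_t-}=A_{L_t}$ a.s.\ on this event. Subtracting \eqref{cross2} from \eqref{cross1} now gives $q^-=q^+-R$.

In both cases $k_w\in C_0(E)$ for $\nu$-a.e.\ $w$. So $R(t)\in C_0(E)$, and $R$ is continuous on $(0,\infty)$ by Lemma \ref{lem:dini}. In case (a), continuity at $0$ follows from $\|R(t)\|\le U(t)\int\|k_w\|\,\nu(dw)$. In case (b), $\|q^-(t)-u\|\to0$ because $u$ is uniformly continuous and $A_{L_t-}-A_0\to0$ as $t\downarrow0$.

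In view of \eqref{Aminus} and Theorem \ref{thm:over}, it remains to prove that, for $t>0$,
\begin{equation}\label{goal}
R(t)\in\DD(H),\qquad[R]_t<\infty,\qquad\fA^+R(t)=-\int_{[t,\infty)}k_w\,\nu(dw).
\end{equation}

\emph{Step (ii).} Suppose that $\int_B\|k_w\|\,\nu(dw)<\infty$. The function $t\mapsto V(t-w)k_w$ vanishes for $t\le w$. So, by \eqref{green}, $\fA^+$ maps it to $-k_w\1_{\{t>w\}}$. Hence $v_w(t)=[V(t)-V(t-w)]k_w$ satisfies
\[
[v_w]_t\le2\|k_w\|,\qquad\fA^+v_w(t)=-k_w\1_{\{w\ge t\}},\qquad\|Hv_w(t)\|\le3\|k_w\|.
\]
If $b>0$, then $U$ is $b^{-1}$-Lipschitz, so the difference quotients of $v_w$ are bounded by $2\|k_w\|/b$. We can therefore integrate in $w$, using dominated convergence and the closedness of $H$. We obtain
\begin{equation}\label{RB}
R_B(t)\in\DD(H),\qquad[R_B]_t<\infty,\qquad\fA^+R_B(t)=-\int_{B\cap[t,\infty)}k_w\,\nu(dw).
\end{equation}
If $b>0$ and $B\subset(0,\eps]$, the same argument shows that $R_B$ is $C^1$ on $(\eps,\infty)$. In case (a), take $B=(0,\infty)$ to get \eqref{goal}.

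\emph{Step (iii).} Assume (b). Fix $0<t_0<t_1$, and let $B=(\eps',\eps]$ with $0<\eps'<\eps\le t_0/2$. Constants $C$ may depend on $u,d,\phi,t_0,t_1$, but not on $B$. For $I=(s,t]$ we have
\begin{multline*}
R_B(x,t)-R_B(x,s)\\
=\int_0^\infty\!\!\int\ex^x\Big[\big(u(A_r+z)-u(A_r)\big)\big(\1_I(\sigma_r)-\1_I(\sigma_r+w)\big)\Big]K_B(dz,dw)\,dr.
\end{multline*}
By Taylor's formula, $u(y+z)-u(y)$ is within $C(1\wedge|z|^2)$ of $\chi(z)\cdot\nabla u(y)$, and also of $\chi(z)\cdot\nabla u(y+z)$. We use the first approximation against $\1_I(\sigma_r)$ and the second against $\1_I(\sigma_r+w)$.

Let $\rho$ be the $w$-marginal of $(1\wedge|z|^2)K_B$, which has mass $\beta_B$. The total error is at most $C(\beta_BU+\rho*U)(I)$. With $\Psi(y,a)=\nabla u(y)\1_I(a)$, the main term is
\[
-\int_0^\infty\!\!\int\chi(z)\cdot\ex^x\big[\Psi(A_r+z,\sigma_r+w)-\Psi(A_r,\sigma_r)\big]K_B(dz,dw)\,dr.
\]

Mecke's formula \cite[Theorem 4.1]{LP} states that $\ex\sum_{\zeta\in\Pi}f(\zeta,\Pi)=\int\ex f(\zeta,\Pi+\delta_\zeta)\,m(d\zeta)$ for a Poisson process $\Pi$ with intensity $m$. Apply it to the jumps with $\Delta\sigma\in B$ up to time $r$. They have intensity $ds\,K_B$ and are independent of the rest of the process. It shows that the inner integral above equals $r^{-1}\ex^x[N_r\cdot\Psi(A_r,\sigma_r)]$. Therefore
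\begin{equation}\label{dom}
\|R_B(t)-R_B(s)\|\le C(\beta_BU+\rho*U+W)(I),\qquad W(I)\coloneqq\int_0^\infty\ex\big[|N_r|\1_I(\sigma_r)\big]\frac{dr}{r}.
\end{equation}

By \eqref{kesten} and $bU'\le1$, the first two measures contribute at most $C\beta_B$ to $[R_B]_t$. For $W$, the compensation formula and \eqref{range} give
\begin{align*}
\int W\big((t-w,t]\big)\,\nu(dw)&=\ex\int_0^\infty\frac{|N_r|}{r}\,\bar\nu(t-\sigma_r)\1_{\{\sigma_r\le t\}}\,dr=\ex\Big[\frac{|N_{L_t-}|}{L_t};D_t>t\Big],\\
b\,W\big((s,t]\big)&=\int_s^t\ex\Big[\frac{|N_{L_a}|}{L_a};D_a=a\Big]\,da.
\end{align*}
Put $\beta(\eps)=\int_{\{0<w\le\eps\}}(1\wedge|z|^2)\,dK$. This bounds $\beta_B$ and tends to $0$ as $\eps\downarrow0$. Lemma \ref{lem:moment} now yields
\begin{equation}\label{cauchy}
[R_{(\eps',\eps]}]_t\le C\big(\beta(\eps)+\sqrt{\beta(\eps)}\big),\qquad t\in(t_0,t_1).
\end{equation}

\emph{Step (iv).} For every $s$, $\|R_{(0,\eps]}(s)\|\le2\|u\|\,\omega_\eps(s)\to0$ as $\eps\downarrow0$. If $b>0$, \eqref{cauchy} shows that the derivatives of the $C^1$ functions $R_{(\eps',\eps]}$ converge uniformly on $(t_0,t_1)$ as $\eps'\downarrow0$. With Fatou's lemma for the integral term, it follows that \eqref{cauchy} also holds for $R_{(0,\eps]}$.

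Since $\nu(\eps,\infty)<\infty$, \eqref{RB} applies to $R_{(\eps,\infty)}=R-R_{(0,\eps]}$. Thus $[R]_t<\infty$ for $t\in(t_0,t_1)$, and
\[
HR_{(\eps,\infty)}(t)=(b\,\partial_t+J)R_{(\eps,\infty)}(t)-\int_{[t,\infty)}k_w\,\nu(dw)\ \longrightarrow\ (b\,\partial_t+J)R(t)-\int_{[t,\infty)}k_w\,\nu(dw)
\]
in norm as $\eps\downarrow0$. Since $H$ is closed and $t_0,t_1$ are arbitrary, \eqref{goal} holds. \qed

\section{Feller processes time-changed with the overshoot and the undershoot}\label{sec:sub}

In this section we work in Example \ref{ex:sub}, with the split forms \eqref{splitplus} and \eqref{splitminus}, $H_0=bG$ and $Q_w=P_w$.

\begin{corollary}\label{cor:sub}
Let $\sigma$ be any strictly increasing subordinator and let $u\in\DD(G)$. Then $\ex^xu(M_{D_t})$ and $\ex^xu(M_{\sigma_{L_t-}})$ are the unique pointwise solutions of \eqref{problem} for $\fA^+$ and $\fA^-$, respectively. If $b>0$, the first is $C^1$ in $t>0$.
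\end{corollary}
\begin{proof}
We have $A_{L_t}=M_{D_t}$ and, by independence, $A_{L_t-}=M_{\sigma_{L_t-}}$ a.s. Since $\|P_wu-u\|\le C(1\wedge w)$, Theorems \ref{thm:over} and \ref{thm:under}(a) apply. Each $q^\pm(t)$ is an average of the functions $P_su$, so it lies in $\DD(G)$. By Phillips' formula, the split forms then agree with \eqref{Aplus} and \eqref{Aminus}. Uniqueness follows from Proposition \ref{prop:max}.
\end{proof}

This is \cite[Theorem 4.3]{BT} without its Assumption (S), and likewise for the undershoot theorem of \cite{ASTT}. The only hypothesis left is $u\in\DD(G)$. With a drift it cannot be dropped in general, as the example $\sigma_r=r$, $M_s=M_0+s$ shows. Without drift, the answer depends on $\nu$.

\begin{theorem}\label{thm:rough}
Let $b=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\nu$ has a non-increasing density. Then, for every Feller process $M$ and every $u\in C_0(E)$, the function $q(x,t)=\ex^xu(M_{D_t})$ is the unique pointwise solution of \eqref{problem} for $\fA^+$.
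\item Suppose that $\nu$ has an atom, or that $U$ is absolutely continuous and $\nu$ is not. Let $E=\R$ and $M_s=M_0+s$. Then there is $u\in C_0(\R)$ for which \eqref{problem} for $\fA^+$ has no pointwise solution.
\end{enumerate}
\end{theorem}

Part (a) includes all unbounded complete Bernstein functions without drift or killing. In particular it includes the stable, tempered stable, gamma and geometric stable subordinators. It relies on the following lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:overshoot}
Under the hypotheses of Theorem \ref{thm:rough}\textup{(a)}, for each $t>0$ there is $C(t)<\infty$ with the following property. For every $f\in C_b[0,\infty)$, the function $h(s)=\ex f(D_s-s)$ satisfies
\[
\int_{(0,t)}|h(t)-h(t-w)|\,\nu(dw)\le C(t)\|f\|.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:rough}}
The linear map $u\mapsto q$, $q(t)=\ex P_{D_t}u$, is a contraction, and $\DD(G)$ is dense. By Corollary \ref{cor:sub}, $q\in C([0,\infty);C_0(E))$ for all $u\in C_0(E)$. If a pointwise solution with datum $u$ exists, it must equal $q$: compare it, by Proposition \ref{prop:max}, with the solutions for data $u_n\in\DD(G)$, $u_n\to u$.

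\emph{Part (a).} Fix $(x,t)$ and take $f(y)=P_{t+y}u(x)$ in Lemma \ref{lem:overshoot}. Then $h(t-w)=P_wq(t-w)(x)$ for $0\le w<t$. Hence
\[
\int\big|P_wq((t-w)^+)(x)-q(x,t)\big|\,\nu(dw)\le\big(C(t)+2\nu[t,\infty)\big)\|u\|.
\]
So $u\mapsto\fA^+q(x,t)$ is a bounded functional on $C_0(E)$. It vanishes on $\DD(G)$, and therefore everywhere.

\emph{Part (b).} In either case there is a compact set $S\subset(0,\infty)$ with $\nu(S)>0$ and $U(S-a)=0$ for all $a\in\R$. Indeed, take an atom of $\nu$, or a compact Lebesgue-null set charged by $\nu$. Fix $0<t<\min S$. For bounded Borel $u$, let
\[
\Lambda u(w)=\ex\,u\big(w+D_{(t-w)^+}\big)-\ex\,u(D_t).
\]
This is the integrand of \eqref{splitplus} at the point $(0,t)$.

Suppose that every $u\in C_0(\R)$ admits a pointwise solution. Then $\Lambda$ maps $C_0(\R)$ into $L^1(\nu)$, and $\int\Lambda u\,d\nu=0$. By the closed graph theorem, $\Lambda$ is bounded.

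Choose uniformly bounded $u_n\in C_0(\R)$ converging pointwise to $\1_S$. The sequence $(u_n)$ is weakly Cauchy, and so is $(\Lambda u_n)$. Since $L^1(\nu)$ is weakly sequentially complete, $\Lambda u_n$ converges weakly. By Mazur's lemma, the limit is the pointwise limit $\Lambda\1_S$. Thus $\int\Lambda\1_S\,d\nu=0$.

On the other hand, every level $s>0$ is crossed by a jump a.s. So \eqref{comp} gives
\[
\pr(w+D_s\in S)\le\int U(S-w-w')\,\nu(dw')=0,\qquad w\ge0.
\]
Hence $\Lambda\1_S=\1_S$, whose integral is $\nu(S)>0$. This is a contradiction. \qed

\section{Applications and limitations}\label{sec:ex}

\subsection{Walks with i.i.d.\ space-time steps}
In Example \ref{ex:levy}, let $u\in C_0^2(\R^d)$. The functions $q^\pm(t)$ are averages of translates of $u$, so they belong to $C_0^2(\R^d)$. On them, $H$ is given by its L\'evy--Khintchine representation, say with drift $a$ and Gaussian covariance $\Sigma$. Theorem \ref{thm:over} then says that $q=q^+$ satisfies
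\begin{multline*}
b\,\partial_tq(x,t)=a\cdot\nabla q(x,t)+\tfrac12\operatorname{tr}\big(\Sigma\nabla^2q(x,t)\big)\\
+\int\big(q(x+z,(t-w)^+)-q(x,t)-\chi(z)\cdot\nabla q(x,t)\big)K(dz,dw)
\end{multline*}
at every $(x,t)$ with $t>0$, and that the integral converges absolutely. Theorem \ref{thm:under}(b) gives the same for $q^-$, with $q(x+z,0)$ replaced by $q(x,0)$ on $\{w\ge t\}$.

Case (b) of Theorem \ref{thm:under} is not contained in case (a). For instance, let $\sigma$ be $\alpha$-stable and $\kappa_w=\delta_{w^\gamma}$, with $\alpha/2<\gamma\le\alpha$. For $u\ne0$, $\|Q_wu-u\|$ is then of order $w^\gamma$ near $0$, which is not $\nu$-integrable.

\subsection{The Gaussian coupling}
In the model of \cite{SKW} and \cite[Example 5.3]{BMS}, $\sigma$ is $\alpha$-stable and $\kappa_w=\mathcal N(0,2w^m)$ with $m>\alpha$. For $f\in C_0^2(\R)$ we have $\|Q_wf-f\|\le C(1\wedge w^m)$ and $Hf=\int(Q_wf-f)\,\nu(dw)$. The split forms with $H_0=0$ and $b=0$ are the two operators derived in \cite[Section 5.5]{BT}. By Theorems \ref{thm:over} and \ref{thm:under} and Proposition \ref{prop:max}, both problems have a unique pointwise solution for every $u\in C_0^2(\R)$, namely $\ex^xu(A_{L_t})$ and $\ex^xu(A_{L_t-})$. This settles the problem left open there.

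\subsection{Jump-diffusions with variable coefficients}
Let $(A,\sigma)$ be a conservative Markov additive Feller process on $\R^{d+1}$. Suppose that its generator has the Courr\`ege-type form of \cite[Section 2.1]{BT} on $C_c^\infty(\R^{d+1})$, with jump kernel $K(x;dz,dw)$. Suppose also that the coefficient of $\partial_t$ is a constant $b$, that $K(x;\R^d\times dw)=\nu(dw)$ on $(0,\infty)$ for all $x$, and that $b>0$ or $\nu$ is infinite.

The semimartingale characteristics of the process are given by these coefficients \cite[Theorem 3.5]{Schilling}. This yields (A2) and \eqref{comp}, with $Q_w$ obtained by disintegrating $K$. The continuity in (A3) follows by applying the generator to $f(x)h(t)$ at $t=0$, with $f\in C_c^\infty(\R^d)$ and $h\in C_c^\infty(0,\infty)$. So Theorem \ref{thm:over} applies, with no ellipticity assumption and no further regularity of the coefficients.

\subsection{A position-dependent clock}\label{ss:counter}
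Condition (A2) cannot simply be omitted. Let $\Gamma(x)=x-\arctan x$, and put $A_r=x+r$ and $\sigma_r=\Gamma(x+r)-\Gamma(x)$. This is a Markov additive Feller process with strictly increasing, unbounded clock. Its generator $\partial_x+x^2(1+x^2)^{-1}\partial_t$ has smooth bounded coefficients. Here
\[
q^\pm(x,t)=u\big(\Gamma^{-1}(\Gamma(x)+t)\big),\qquad\Gamma^{-1}(s)\sim(3s)^{1/3}\quad\text{as }s\to0.
\]
Take $u\in C_c^\infty(\R)$ with $u'(0)\ne0$. At the points $x<0$, $t=-\Gamma(x)$, neither partial derivative of $q^\pm$ exists, even from one side. So $q^\pm$ is not a pointwise solution, and no theorem of this form holds for all Markov additive CTRW limits.

\begin{remark}
Two questions remain open. We do not know whether the integrability condition in Theorem \ref{thm:under}(a) can be dropped for variable coefficients. Nor do we characterize the L\'evy measures for which the conclusion of Theorem \ref{thm:rough}(a) holds.
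\end{remark}

\appendix
\section{Proofs of auxiliary results}\label{app}

\subsection{Proof of Lemma \ref{lem:small}}
Pathwise,
\[
F(\sigma_r)(A_r)=b\int_0^rF'(\sigma_s)(A_r)\,ds+\sum_{s\le r}\big[F(\sigma_s)-F(\sigma_{s-})\big](A_r).
\]
The sum is dominated by the integrable variable $C\sum_{s\le r}(1\wedge\Delta\sigma_s)$. Apply the Markov property at time $s$ in the integral, and the strong Markov property at the jump times of $\sigma$ in the sum. Then \eqref{comp} gives
\[
\ex^x[F(\sigma_r)(A_r)]=\int_0^r\ex^x\big[g_{r-s,\sigma_s}(A_s)\big]\,ds,
\]
where
\[
g_{a,c}=b\,T_aF'(c)+\int Q_wT_a[F(c+w)-F(c)]\,\nu(dw).
\]
The map $(a,c)\mapsto g_{a,c}\in C_0(E)$ is bounded, and it is continuous by dominated convergence. For $s\le r$ and all $x$,
\[
\big|\ex^x[g_{r-s,\sigma_s}(A_s)]-g_{0,0}(x)\big|\le\ex\|g_{r-s,\sigma_s}-g_{0,0}\|+\|T_sg_{0,0}-g_{0,0}\|.
\]
The right side tends to $0$ as $r\downarrow0$, uniformly in $s\le r$. Since $g_{0,0}$ is the claimed limit, the lemma follows. \qed

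\subsection{Proof of Lemma \ref{lem:moment}}
The processes $N_r$ and $|N_r|^2-r\int|\chi|^2\,dK_B$ are martingales. By Doob's inequality, $\ex(N_\tau^*)^2\le4\beta_B\,\ex\tau$ for integrable stopping times $\tau$. Splitting according to the dyadic size of $L_t>0$, we get
\begin{equation}\label{dyadic}
\ex\frac{N^*_{L_t}}{L_t}\le2\sqrt{\beta_BU(t_1)}+\sum_{j\ge0}2^{j+1}\,\ex\big[N^*_{2^{-j}};L_t\le2^{-j}\big].
\end{equation}

Let $\delta=t_0/2$ and $r\le1$. Let $\sigma'$ be $\sigma$ with its jumps larger than $\delta$ removed. If $L_t\le r$, then either $\sigma$ has a jump larger than $\delta$ by time $r$, or $\sigma'_r\ge2\delta$.

The first event has probability at most $r\bar\nu(\delta)$. It is independent of $N$, because $B\subset(0,\delta]$.

For the second event, choose $\theta\ge0$ with $e^{\theta\delta}=1/r$, and put $c=b+\int_{(0,\delta]}w\,\nu(dw)$. By convexity,
\[
\log\ex e^{\theta\sigma_r'}=r\Big(b\theta+\int_{(0,\delta]}(e^{\theta w}-1)\,\nu(dw)\Big)\le rc\,\frac{e^{\theta\delta}-1}{\delta}\le\frac c\delta.
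\]
Hence $\pr(\sigma_r'\ge2\delta)\le e^{c/\delta}r^2$.

Using independence for the first event and the Cauchy--Schwarz inequality for the second, we obtain
\[
\ex[N_r^*;L_t\le r]\le2\sqrt{\beta_B}\,\big(\bar\nu(\delta)+e^{c/(2\delta)}\big)\,r^{3/2}.
\]
So the series in \eqref{dyadic} is at most $C\sqrt{\beta_B}$. \qed

\subsection{Proof of Lemma \ref{lem:overshoot}}
Let $n$ be the right-continuous non-increasing density of $\nu$. We first show that there is an absolute constant $C_0$ with
\begin{equation}\label{symbol}
|\lambda\phi'(\lambda)|\le C_0|\phi(\lambda)|,\qquad\operatorname{Re}\lambda>0.
\end{equation}
By conjugation we may assume $\operatorname{Im}\lambda\ge0$. Write $\nu$ as a mixture of uniform laws on $(0,\ell)$, with mixing measure $\pi(d\ell)=-\ell\,dn(\ell)$. Then
\[
\phi(\lambda)=\int\psi(\lambda\ell)\,\pi(d\ell),\qquad\psi(z)=\int_0^1(1-e^{-\theta z})\,d\theta=1-\frac{1-e^{-z}}{z}.
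\]
In the closed right half-plane, $\operatorname{Re}\psi(z)>0$ for $z\ne0$. Also $\psi(z)\sim z/2$ at $0$ and $\psi(z)\to1$ at infinity. Since $z\psi'(z)=(1-e^{-z})/z-e^{-z}$, it follows that $|z\psi'(z)|\le C(1\wedge|z|)\le C'|\psi(z)|$ there. For $x,y\ge0$,
\[
\operatorname{Im}\psi(x+iy)=\int_0^1e^{-\theta x}\sin(\theta y)\,d\theta\ge0,
\]
because $e^{-\theta x}$ is non-increasing and $\int_0^a\sin(\theta y)\,d\theta\ge0$ for all $a\ge0$. Hence
\[
|\lambda\phi'(\lambda)|\le C'\int|\psi(\lambda\ell)|\,\pi(d\ell)\le C'\big(\operatorname{Re}\phi(\lambda)+\operatorname{Im}\phi(\lambda)\big),
\]
which proves \eqref{symbol}.

Now let $\|f\|\le1$. For fixed $s>0$ we have $\sigma_{L_s-}<s<D_s$ a.s. So $h$ is continuous on $(0,\infty)$, and \eqref{comp} gives
\[
h=U*F,\qquad F(a)=\int_0^\infty f(y)\,n(a+y)\,dy.
\]
Clearly $|F|\le\bar\nu$. Since $n$ is monotone, $|F(a)-F(a')|\le|\bar\nu(a)-\bar\nu(a')|$, so $|F'|\le n$ a.e.

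Write $h_j,F_j,n_j$ for the products of $h,F,n$ with $s^j$, and use a tilde for Laplace transforms. We have $\wt U=1/\phi$, $\phi'=\wt n_1$ and $\phi''=-\wt n_2$. Differentiating $\phi\wt h=\wt F$ once and twice gives, almost everywhere,
\begin{equation}\label{twoid}
h_1=U*F_1+U*n_1*h,\qquad h_2=U*(F_2+2\,n_1*h_1+n_2*h).
\end{equation}

For a signed measure $\mu$ on $[0,\infty)$, put $\|\mu\|_*=\int e^{-s}|\mu|(ds)$. Let $\mathcal V$ be the space of functions a.e.\ equal to $s\mapsto\mu[0,s]$ for some $\mu$ with $\|\mu\|_*<\infty$, with this norm. Convolution with a measure $\mu'$ acts on $\mathcal V$ with norm at most $\|\mu'\|_*$. This applies to $U$, $n_1(s)ds$ and $h(s)ds$. Below, $C$ depends only on $\nu$.

The functions $F_1$ and $F_2$ vanish at $0$, and $|F_j'|\le js^{j-1}\bar\nu+n_j$. So their norms in $\mathcal V$ are at most $C$. Also $n_2\in\mathcal V$, because $\int_{(0,1]}\ell^2\,|dn|(\ell)\le2\int_0^1sn(s)\,ds<\infty$.

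Next, extend $g=U*n_1*h$ by zero to $(-\infty,0)$. Its Laplace transform is $(\phi'/\phi)\wt h$. By \eqref{symbol} and Plancherel's theorem on the line $\operatorname{Re}\lambda=1/2$, $g$ has a weak derivative on $\R$ with
\[
\int_0^\infty e^{-s}|g'(s)|^2\,ds\le C_0^2\int_0^\infty e^{-s}h(s)^2\,ds\le C_0^2.
\]
By the Cauchy--Schwarz inequality, $g$ has norm at most $C_0$ in $\mathcal V$.

The first identity in \eqref{twoid} now shows that $h_1$ has norm at most $C$ in $\mathcal V$. So the same holds for the bracket in the second identity. Hence there is $\mu$ with $\|\mu\|_*\le C$ and
\[
h_2(s)=\int U(s-a)\,\mu(da).
\]
This holds for a.e.\ $s>0$, and then for all $s>0$ by continuity. By \eqref{kesten},
\[
\int_{(0,t)}|h_2(t)-h_2(t-w)|\,\nu(dw)\le|\mu|[0,t]\le Ce^t.
\]
Finally, $t^2|h(t)-h(t-w)|\le|h_2(t)-h_2(t-w)|+2tw$ for $0<w<t$, and $\int_{(0,t)}w\,\nu(dw)<\infty$. \qed

\end{document}
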